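\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}

\title{Sharper Approximation Trade-offs for Bichromatic and $ST$-Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two vertex sets $S$ and $T$ of a graph, the $ST$-Diameter is the largest distance from a vertex of $S$ to a vertex of $T$. When $S$ and $T$ partition the vertices it is called the Bichromatic Diameter. For undirected weighted graphs with $n$ vertices and $m$ edges, Dalirrooyfard, Vassilevska Williams, Vyas and Wein gave a $5/3$-approximation of the Bichromatic Diameter in $\tO(m^{3/2})$ time. By a reduction from $k$-Orthogonal Vectors, they also showed that any factor below $2-1/(2k-1)$ needs $m^{k/(k-1)-o(1)}$ time.

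We improve both results. The same $m^{k/(k-1)-o(1)}$ lower bound holds for every factor below $2-1/(2^k-1)$, even without weights. In particular, the $m^{3/2}$ barrier extends from $9/5$ to $13/7$. We also compute a $5/3$-approximation, with no additive error, in $\tO(\min\{m\sqrt{n+h},\,mn^{2/3},\,m^{1/2}n^{3/2}\})$ time, where $h$ counts the edges between $S$ and $T$ whose weight is at least a fifteenth of the answer.

For $ST$-Diameter we give a $(3-2/k)$-approximation in $\tO(mn^{1/k})$ time for every $k$. This matches the conditional lower bound of Backurs et al.\ at every approximation factor.
\end{abstract}

\section{Introduction}
The Diameter of a graph is its largest shortest paths distance. In the $ST$-Diameter problem \cite{BRSVW18} the maximum is taken only over pairs in $S\times T$, for two given vertex sets $S$ and $T$. Bichromatic Diameter \cite{DVVW19} is the case $T=V\setminus S$. All three can be computed in $\tO(mn)$ time\footnote{$\tO$ suppresses factors polylogarithmic in $n$.} by running Dijkstra's algorithm from each vertex. This is quadratic even in sparse graphs, which has led to a long study of faster approximations. All graphs in this paper are undirected.

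For standard Diameter, Roditty and Vassilevska Williams \cite{RV13}, following Aingworth et al.\ \cite{ACIM99}, obtained an ``almost'' $3/2$-approximation in $\tO(m\sqrt n)$ time. Here ``almost'' allows an additive error of the order of the largest edge weight. Chechik et al.\ \cite{CLRSTV14} removed this error in $\tO(\min\{m^{3/2},mn^{2/3}\})$ time. Cairo, Grossi and Rizzi \cite{CGR16} gave an almost $(2-1/2^{k-1})$-approximation in $\tO(mn^{1/k})$ time, which Kirkpatrick et al.\ \cite{KRQV26} recently derandomized. The conditional lower bounds approach $2$ much more slowly: factors below $2-1/k$ need $m^{k/(k-1)-o(1)}$ time \cite{DLV21}.

For $ST$-Diameter, Backurs et al.\ \cite{BRSVW18} achieved factor $3$ in $\tO(m)$ time, factor $2$ in $\tO(m^{3/2})$ time, and almost $2$ in $\tO(m\sqrt n)$ time. They showed that factors below $3-2/k$ need $m^{k/(k-1)-o(1)}$ time. For Bichromatic Diameter, the main theorem of Dalirrooyfard, Vassilevska Williams, Vyas and Wein \cite{DVVW19} is a $5/3$-approximation in $\tO(m^{3/2})$ time, with a conditional proof that neither the factor nor the exponent of $m$ can be lowered on its own. That proof is part of a trade-off: factors below $2-1/(2k-1)$ need $m^{k/(k-1)-o(1)}$ time. For unweighted graphs they also achieve almost $5/3$ in $\tO(m\sqrt n)$ time and almost $2$ in near-linear time. We know of no later improvement for either problem.

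These lower bounds were stated under the Strong Exponential Time Hypothesis (SETH), whose refutation was announced in October 2026 (see \cite{OpenAI26} and the account in \cite{Chu26}). However, they are proved by reductions from $k$-Orthogonal Vectors ($k$-OV), and the $k$-OV Hypothesis remains open \cite{Chu26}. We use only this hypothesis. Our questions are the following.

\begin{center}
{\em How much accuracy must be given up to approximate Bichromatic or $ST$-Diameter in less than $m^{3/2}$ time? Must any be given up when the graph is not sparse?}
\end{center}

\subsection{Our Results}
Table~\ref{tab:results} compares the new bounds with the earlier ones.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l||c|c|}
\hline
Problem & Quantity & Previous \cite{BRSVW18,DVVW19} & This paper\\ \hline\hline
Bichromatic & time for factor $5/3$ & $\tO(m^{3/2})$ & $\tO(\min\{m\sqrt{n+h},mn^{2/3},m^{1/2}n^{3/2}\})$\\ \cline{2-4}
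Diameter & time for factor $9/5$ & $\tO(m^{3/2})$ & $\tO(m\sqrt n)$\\ \cline{2-4}
 & $m^{3/2-o(1)}$ needed below & $9/5$ & $13/7$\\ \cline{2-4}
 & $m^{\frac{k}{k-1}-o(1)}$ needed below & $2-\frac1{2k-1}$ & $2-\frac1{2^k-1}$\\ \hline\hline
$ST$-Diameter & time for factor $2$ & $\tO(m^{3/2})$ & $\tO(m\sqrt n)$\\ \cline{2-4}
 & time for factor $3-2/k$ & $\tO(m^{3/2})$ & $\tO(mn^{1/k})$, {\bf tight}\\ \hline
\end{tabular}
\caption{The algorithms are randomized, allow weights, and have no additive error. The lower bounds assume the $k$-OV Hypothesis and hold for unweighted graphs. Here $k\ge2$ is a fixed integer, and $h\le m$ is defined in Theorem~\ref{thm:main}.}
\label{tab:results}
\end{table}

\paragraph*{Bichromatic Diameter.}
Our first theorem strengthens both the algorithm and the running time lower bound in \cite[Theorem 1.1]{DVVW19}. It combines Theorems~\ref{thm:bialg} and~\ref{thm:lb}.

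\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be an undirected graph with polynomially bounded nonnegative integer weights, and let $S$ and $T$ partition $V$. Let $h$ be the number of $S\times T$ edges of weight at least $D_{ST}/15$, where $D_{ST}$ is the $ST$-Diameter. With high probability, an estimate $D'$ with $3D_{ST}/5\le D'\le D_{ST}$ can be computed in time
\[\tO\big(\min\{m\sqrt{n+h},\ mn^{2/3},\ m^{1/2}n^{3/2}\}\big).\]
Under the $3$-OV Hypothesis, for all $\eps,\delta>0$, no $O(m^{3/2-\eps})$ time algorithm achieves factor $13/7-\delta$, even in unweighted graphs.
\end{theorem}

The running time is never worse than $\tO(m^{3/2})$, and it is polynomially better on all graphs with $m\ge n^{4/3+\Omega(1)}$. It is $\tO(m\sqrt n)$ whenever $h=O(n)$, for example in every unweighted graph with $D_{ST}>15$. The hardness statement is the case $k=3$ of a new trade-off.

\begin{theorem}\label{thm:introlb}
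Let $k\ge2$ and $\delta>0$. Under the $k$-OV Hypothesis, approximating Bichromatic Diameter in undirected unweighted graphs within $2-\frac1{2^k-1}-\delta$ takes $m^{k/(k-1)-o(1)}$ time, even if a constant additive error is allowed.
\end{theorem}

Thus a $(2-\delta)$-approximation needs $m^{1+\Omega(1/\log(1/\delta))}$ time as $\delta\to0$, where the earlier bound was $m^{1+\Omega(\delta)}$. For factor $1.99$ the exponent rises from $1.02$ to $7/6$. The exponential rate seen in the algorithms of \cite{CGR16} is therefore conditionally unavoidable in the bichromatic setting.

Our construction starts from a variant of the layered $k$-OV graph of \cite{BRSVW18}, and takes $S$ to be its first layer as in \cite{DVVW19}. The difficulty is that the inner layers then belong to $T$, and so must be close to all of $S$. In \cite{DVVW19} they are reached by walking to the last layer and back, which requires padding the distances. We instead add hubs that reach each inner layer directly. Hubs create shortcuts, but we show that these are harmless if the gaps between consecutive layers are $1,2,4,\dots,2^{k-1}$.

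\paragraph*{$ST$-Diameter.}
For general $S$ and $T$ we close the gap from the algorithmic side.

\begin{theorem}\label{thm:st}
Fix an integer $k\ge1$. Given an undirected graph with polynomially bounded nonnegative integer weights and sets $S,T\subseteq V$, one can compute in $\tO(mn^{1/k})$ time an estimate $D'$ that satisfies $D_{ST}/(3-2/k)\le D'\le D_{ST}$ with high probability.
\end{theorem}

For example, factor $7/3$ takes $\tO(mn^{1/3})$ time. No constant factor below $3$ was known in $O(m^{3/2-\eps})$ time. By the lower bound of \cite{BRSVW18}, under the $(k+1)$-OV Hypothesis the best exponent of $m$ is exactly $1+1/k$ for every factor in $[3-\frac2k,\,3-\frac2{k+1})$.

The algorithms of \cite{BRSVW18,DVVW19} rely on full searches from a few vertices. Ours also verify the distances from a much larger sample of $S$, by joining truncated searches across single edges. We sample at increasing rates, and discard the vertices near each sample. The surviving vertices are then spread out, so the searches from the next, denser sample overlap little.

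\paragraph*{What remains open.}
We have no algorithm matching Theorem~\ref{thm:introlb} for $k\ge3$. Also, the algorithm of Theorem~\ref{thm:main} only ties the $\tO(m^{3/2})$ bound when $m\le n^{4/3}$ and $h=\Theta(m)$.

\section{Preliminaries}
The graph $G=(V,E)$ is simple and connected, and $S,T\subseteq V$ are nonempty. We write $w(a,b)$ for the weight of an edge and set $w(a,a)=0$. Weights are integers in $[0,M]$ with $M=n^{O(1)}$. For larger $M$ our running times gain a factor $O(\log M)$, which the algorithm of \cite{DVVW19} does not have. Let $d(u,v)$ be the distance, $d(v,X)=\min_{x\in X}d(v,x)$, and $B(v,r)=\{u:d(u,v)\le r\}$. We abbreviate $D=D_{ST}=\max_{s\in S,t\in T}d(s,t)$. With high probability (whp) means with probability $1-n^{-C}$ for any desired constant $C$.

\subsection{Preliminaries for algorithms}
An \emph{$\alpha$-test} takes an integer $R\ge0$ and reports either ``$D>R$'' or ``$D\le\alpha R$''. The reported statement must be true whp.

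\begin{lemma}\label{lem:search}
With $O(\log n)$ calls to an $\alpha$-test one can find, whp, an integer $D'$ with $D/\alpha\le D'\le D$. If $D>R_0$ is already known for an integer $R_0\ge-1$, only thresholds $R>R_0$ are used.
\end{lemma}
\begin{proof}
Maintain integers $\mathit{lo}<\mathit{hi}$ with $\mathit{lo}<D\le\alpha\cdot\mathit{hi}$, starting from $\mathit{lo}=R_0$ (by default $-1$) and $\mathit{hi}=nM$. A test at the midpoint replaces one of the two. When $\mathit{hi}=\mathit{lo}+1$, output $\mathit{hi}$. It is at most $D$ because $D$ is an integer.
\end{proof}

For $\rho\ge1$, a \emph{$\rho$-sample} of a set $U$ contains each element independently with probability $\min\{1,(C\ln n)/\rho\}$, for a large constant $C$. A $1$-sample is all of $U$. Chernoff and union bounds give the following.

\begin{lemma}\label{lem:sample}
Fix at most $n$ subsets of $U$, and let $X$ be a $\rho$-sample of $U$. Whp, each of these subsets $F$ satisfies $|F\cap X|=O((1+|F|/\rho)\log n)$, and $F\cap X\ne\emptyset$ if $|F|\ge\rho$.
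\end{lemma}

The next lemma is the truncated search used by Thorup and Zwick \cite{TZ05}.

\begin{lemma}\label{lem:trunc}
Let $r:V\to\mathbb R$ be a given function with $|r(v)-r(v')|\le d(v,v')$ for all $v,v'$, and let $K(u)=\{v:d(u,v)\le r(v)\}$. Suppose each vertex lies in $K(u)$ for at most $\kappa$ vertices $u\in U$. Then all sets $K(u)$ for $u\in U$, with the distances from $u$ to their elements, can be computed in $\tO(n+m\kappa)$ time.
\end{lemma}
\begin{proof}
If $v\in K(u)$ and $v'$ is on a shortest path from $u$ to $v$, then $d(u,v')\le r(v)-d(v',v)\le r(v')$, so $v'\in K(u)$. Hence Dijkstra's algorithm from $u$ finds $K(u)$ even if it scans a vertex $v$ only when its label is at most $r(v)$. Over all $u$, each vertex is scanned at most $\kappa$ times.
\end{proof}

An \emph{$r$-net} of $T$ is a set $Y\subseteq T$ whose pairwise distances exceed $r$ and which satisfies $d(t,Y)\le r$ for all $t\in T$. Eppstein, Har-Peled and Sidiropoulos \cite{EHS20} showed how to compute nets of graph metrics quickly. We repeat the argument for a subset $T$.

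\begin{lemma}\label{lem:net}
For any $r\ge0$, an $r$-net of $T$ can be computed in $\tO(m)$ time whp.
\end{lemma}
\begin{proof}
Start with $Y=\emptyset$ and maintain all values $d(v,Y)$. Call $t\in T$ uncovered if $d(t,Y)>r$. Repeatedly add a uniformly random uncovered vertex to $Y$, and update the values by a Dijkstra search that scans only vertices whose value decreases. When nothing is uncovered, $Y$ is a net.

Fix $v$, and let $Z$ be the set of uncovered vertices $t$ with $d(v,t)<d(v,Y)$. This set never grows. The value of $v$ decreases only when the new vertex is in $Z$. Conditioned on this, the new vertex is uniform in $Z$, so with probability at least $1/2$ the set $Z$ loses at least half of its elements. Thus $v$ is scanned $O(\log n)$ times whp.
\end{proof}

\subsection{Preliminaries for lower bounds}
A $k$-OV instance consists of sets $W_1,\dots,W_k\subseteq\{0,1\}^\ell$ of size $N$. A solution is a choice of $v_i\in W_i$ for each $i$ such that no coordinate is $1$ in all of $v_1,\dots,v_k$. The \emph{$k$-OV Hypothesis} says that there is no $\eps>0$ for which a randomized algorithm decides in $N^{k-\eps}\poly(\ell)$ time whether a solution exists. The following reduction is used only to show that Theorem~\ref{thm:st} is tight.

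\begin{theorem}[\cite{BRSVW18}]\label{thm:old}
Fix $k\ge2$. From a $k$-OV instance one can build, in $N^{k-1}\poly(\ell)$ time, an undirected unweighted graph with vertex sets $S,T$ such that $D_{ST}=k$ if there is no solution, and $D_{ST}\ge3k-2$ otherwise.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:bi} contains the algorithms for Bichromatic Diameter, Section~\ref{sec:st} proves Theorem~\ref{thm:st}, and Section~\ref{sec:lb} proves the lower bounds. The three sections can be read independently.

\section{Algorithms for Undirected Bichromatic Diameter}\label{sec:bi}
In this section $T=V\setminus S$. Fix a threshold $R$ and a slack $g$ with $2R/3\le g\le R$. Our tests will report either $D>R$ or $D\le R+g$.

\subsection{Links and Thinning}
For $s\in S$ and $t\in T$ define
\[K(s)=\{v:d(s,v)+d(v,S)\le g\},\qquad K(t)=\{v:d(t,v)+d(v,T)\le g\}.\]
These sets express an idea of \cite{BRSVW18,DVVW19}: if $v\in K(s)$, then the vertex of $S$ nearest to $v$ is within $g$ of $s$, and can stand in for $s$. Note that $K(u)$ contains $B(u,g/2)$, and also every vertex of $B(u,g)$ on the same side as $u$. Lemma~\ref{lem:trunc} applies to these sets, with $r(v)=g-d(v,S)$ or $r(v)=g-d(v,T)$.

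Call an $S\times T$ edge \emph{critical} if its weight lies strictly between $(2g-R)/3$ and $R-g$. A \emph{link} from $s\in S$ to $t\in T$ is a quadruple $(s,a,b,t)$ with $a\in K(s)$ and $b\in K(t)$ that has at least one of the following types:
\begin{enumerate}
\item $a=b$;
\item $(a,b)$ is a critical edge with $a\in S$ and $b\in T$;
\item $(a,b)\in E$ and $d(s,a)\le g/2$;
\item $(a,b)\in E$ and $d(b,t)\le g/2$.
\end{enumerate}
Its \emph{length} is $d(s,a)+w(a,b)+d(b,t)$.

\begin{lemma}\label{lem:link}
For $s\in S$ and $t\in T$, we have $d(s,t)\le R$ if and only if some link from $s$ to $t$ has length at most $R$.
\end{lemma}
\begin{proof}
Every link has length at least $d(s,t)$. Conversely, suppose $d(s,t)\le R$ and let $P$ be a shortest path from $s$ to $t$. Every vertex $v$ of $P$ is in $K(s)\cup K(t)$. Indeed, if $v\in S\setminus K(s)$ then $d(s,v)>g$, so $d(v,t)<R-g\le g/2$ and $v\in K(t)$. The case $v\in T$ is symmetric.

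A vertex of $P$ in $K(s)\cap K(t)$ gives a link of type 1 and length $d(s,t)$. If there is none, then since $s\in K(s)$ and $t\in K(t)$, some $a\in K(s)\setminus K(t)$ is followed on $P$ by some $b\in K(t)\setminus K(s)$. It suffices to show that $(s,a,b,t)$ is a link.

Suppose it has neither type 3 nor type 4, so that $d(s,a)$ and $d(b,t)$ both exceed $g/2$. Then $w(a,b)<R-g$. Also $d(s,b)<R-g/2\le g$, so $b\notin K(s)$ forces $b\in T$. Likewise $a\in S$. Thus $d(b,S)$ and $d(a,T)$ are at most $w(a,b)$, and from $b\notin K(s)$ and $a\notin K(t)$ we get
\[d(s,a)+2w(a,b)>g,\qquad d(b,t)+2w(a,b)>g.\]
Adding these gives $R+3w(a,b)>2g$. So the edge is critical and the link has type 2.
\end{proof}

For $U\subseteq S$ or $U\subseteq T$, let $C_U(v)=\{u\in U:v\in K(u)\}$. We next make all these sets small. This is in the spirit of the small clusters of Thorup and Zwick \cite{TZ01}, which were applied to Diameter in \cite{BRSVW18,KRQV26}. Sizes are estimated by sampling, as in Cohen's work \cite{Coh97}.

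\begin{lemma}[Thinning]\label{lem:thin}
Given $U\subseteq S$ and $L\ge1$, in $\tO(mL)$ time we can whp either correctly report $D>R$, or delete vertices from $U$ so that
\begin{enumerate}
\item each deleted vertex is within $R+g$ of all of $T$, and
\item the remaining set $U$ satisfies $|C_U(v)|\le|U|/L$ for all $v\in V$.
\end{enumerate}
The same holds with $S$ and $T$ exchanged.
\end{lemma}
\begin{proof}
To \emph{probe} a vertex $x\in S$, run Dijkstra's algorithm from it. If some vertex of $T$ is farther than $R$, report $D>R$. Otherwise delete $B(x,g)$ from $U$. Such deletions satisfy the first property.

We repeat the following iteration. If $|U|\le L$, probe all vertices of $U$ and stop, leaving $U$ empty. Otherwise perform $\Theta(\log n)$ independent trials. A trial puts each vertex of $U$ in a set $Q$ with probability $L/|U|$, and runs one Dijkstra search from the set $Q$. The trial \emph{hits} $v$ if $d(v,Q)+d(v,S)\le g$, that is, if $Q$ meets $C_U(v)$. This has probability at least $1-1/e$ if $|C_U(v)|>|U|/L$, and at most $1/4$ if $|C_U(v)|<|U|/(4L)$.

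If no vertex is hit in at least half of the trials, we stop, and whp the second property holds. Otherwise take such a vertex $v$, which whp has $|C_U(v)|\ge|U|/(4L)$. Probe a vertex of $S$ nearest to $v$. Unless this reports $D>R$, it deletes all of $C_U(v)$. So there are $O(L\log n)$ iterations, each taking $\tO(m)$ time.
\end{proof}

\subsection{Two Tests}
The first test checks every pair that survives thinning. It adapts the $\tO(mn^{2/3})$ time Diameter algorithms of \cite{CLRSTV14,KRQV26}.

\begin{lemma}\label{lem:testA}
In $\tO(\min\{mn^{2/3},m^{1/2}n^{3/2}\})$ time one can report $D>R$ or $D\le R+g$, correctly whp.
\end{lemma}
\begin{proof}
Let $1\le\kappa\le n$. Thin $U=S$ and $U'=T$ with $L=n/\kappa$, so that all sets $C_U(v)$ and $C_{U'}(v)$ have size at most $\kappa$. Compute them by Lemma~\ref{lem:trunc}. For each $s\in U$ and each vertex $b$ in or adjacent to $K(s)$, let $f(s,b)$ be the minimum of $d(s,a)+w(a,b)$ over all $a\in K(s)$ equal or adjacent to $b$. These values take $\tO(m\kappa)$ time to compute, and there are $O(\min\{m\kappa,n^2\})$ of them.

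For each such pair $(s,b)$ and each $t\in C_{U'}(b)$, mark $(s,t)$ if $f(s,b)+d(b,t)\le R$. By Lemma~\ref{lem:link}, the marked pairs are exactly the pairs of $U\times U'$ at distance at most $R$. If fewer than $|U||U'|$ distinct pairs are marked, then $D>R$. Otherwise $D\le R+g$ by Lemma~\ref{lem:thin}. The total time is $\tO(mn/\kappa+\min\{m\kappa^2,n^2\kappa\})$. Take $\kappa=n^{1/3}$ or $\kappa=\lceil\sqrt{m/n}\,\rceil$.
\end{proof}

The second test is the main one. It avoids examining $\kappa^2$ pairs at every edge, using the fact that a link of type 3 or 4 has one end in a ball of radius $g/2$. If that ball contains many surviving vertices, then one sampled vertex can stand in for all of them.

\begin{lemma}\label{lem:testB}
If there are $c$ critical edges, then in $\tO(m\sqrt{n+c})$ time one can report $D>R$ or $D\le R+g$, correctly whp.
\end{lemma}
\begin{proof}
Let $L=\sqrt{2(n+c)}$, and start with $U=S$ and $U'=T$. For $\rho=2^{\lceil\log_2n\rceil},\dots,4,2,1$, we run Steps 1--4 below, and then run them again with the roles of $(S,U)$ and $(T,U')$ exchanged. We stop as soon as a step reports $D>R$. Throughout the two runs for $\rho$ we maintain
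\begin{equation}\label{eq:inv}
|B(v,g/2)\cap U|\le2\rho\quad\text{and}\quad|B(v,g/2)\cap U'|\le2\rho\qquad\text{for all }v\in V.
\end{equation}
This is trivial for the first value of $\rho$.

{\bf (Algorithm Step 1):} Thin $U$ and $U'$ with parameter $L$. Compute $K(u)$, with distances, for all $u\in U\cup U'$.

{\bf (Analysis Step 1):} By Lemmas~\ref{lem:thin} and~\ref{lem:trunc} this takes $\tO(mL+mn/L)=\tO(mL)$ time. Let $\Lambda$ be the number of links from $U$ to $U'$. Types 1 and 2 together contribute at most $(n+c)(|U|/L)(|U'|/L)=|U||U'|/2$. For type 3 there are $2m$ choices of $(a,b)$, then at most $2\rho$ choices of $s$ by \eqref{eq:inv}, and at most $n/L$ choices of $t$. Type 4 is symmetric. Hence
\begin{equation}\label{eq:count}
\Lambda\le|U||U'|/2+8\rho mn/L.
\end{equation}

{\bf (Algorithm Step 2):} If $|U||U'|>16\rho mn/L$, report $D>R$.

{\bf (Analysis Step 2):} If the condition holds, then \eqref{eq:count} gives $\Lambda<|U||U'|$. Some pair then has no link, and the report is correct by Lemma~\ref{lem:link}. If it fails, then \eqref{eq:count} gives $\Lambda\le16\rho mn/L$.

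{\bf (Algorithm Step 3):} Draw a $\rho$-sample $X$ of $U$ and list all links from $X$ to $U'$. If the links of length at most $R$ connect fewer than $|X||U'|$ distinct pairs, report $D>R$.

{\bf (Analysis Step 3):} By Lemma~\ref{lem:link} a report is correct, and if there is no report then all pairs in $X\times U'$ are at distance at most $R$.

To list the links, store at each vertex $v$ the lists $C_X(v)$ and $C_{U'}(v)$, and their sublists of vertices within $g/2$ of $v$. The links of a given type through a given pair $(a,b)$ form the product of two stored lists. So the time is $\tO(mL)$ plus $\tO(1)$ per link. The expected number of links is at most $(C\ln n)\Lambda/\rho\le16C(mn/L)\ln n=\tO(mL)$. If the number exceeds twice this bound, we abort the listing and draw $X$ again. By Markov's inequality, $O(\log n)$ draws suffice whp.

{\bf (Algorithm Step 4):} Run Dijkstra's algorithm from the set $X$, and delete from $U$ every vertex within $g$ of $X$.

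{\bf (Analysis Step 4):} By Lemma~\ref{lem:sample}, whp each of the draws meets every set $B(v,g/2)\cap U$ of size at least $\rho$. A set of this form that meets $X$ is deleted entirely. So afterwards all these sets have size less than $\rho$. Together with the exchanged run, this gives \eqref{eq:inv} for $\rho/2$.

If no step reports $D>R$, we report $D\le R+g$. To justify this, fix $s\in S$ and $t\in T$. Both are eventually deleted, because a $1$-sample is the whole set. By symmetry, assume that $s$ is deleted first. If it is deleted by thinning, then $d(s,t)\le R+g$ by Lemma~\ref{lem:thin}. If it is deleted in Step 4, then $d(s,x)\le g$ for some $x\in X$, and $d(x,t)\le R$ because $t$ was still in $U'$. There are $O(\log n)$ runs, so the total time is $\tO(mL)$.
\end{proof}

\subsection{The Approximation Algorithms}
\begin{theorem}\label{thm:bialg}
Let $h$ be the number of $S\times T$ edges of weight at least $D/15$. Without knowing $h$, one can whp compute $D'$ with $3D/5\le D'\le D$ in $\tO(\min\{m\sqrt{n+h},mn^{2/3},m^{1/2}n^{3/2}\})$ time. One can also whp compute $D'$ with $5D/9\le D'\le D$ in $\tO(m\sqrt n)$ time.
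\end{theorem}
\begin{proof}
For $g=4R/5$ we have $(2g-R)/3=R-g$, so no edge is critical. Lemmas~\ref{lem:testB} and~\ref{lem:search} give the second claim.

Now let $g=2R/3$, so that both tests are $5/3$-tests. Lemmas~\ref{lem:testA} and~\ref{lem:search} give the last two terms of the minimum. It remains to achieve $\tO(m\sqrt{n+h})$, as the algorithms can be run in parallel.

Let $c(R)$ be the number of $S\times T$ edges of weight greater than $R/9$. It is nonincreasing in $R$, and it bounds the number of critical edges at threshold $R$. For $q=n,2n,4n,\dots$, let $R_q$ be the least integer $R\ge0$ with $c(R)\le q$. Stop at the first $q$ for which either $R_q=0$, or the test of Lemma~\ref{lem:testB} at $R_q$ reports $D>R_q$. Then apply Lemma~\ref{lem:search} with that test, taking $R_0=-1$ or $R_0=R_q$ respectively. Every test performed has at most $q$ critical edges, so the total time is $\tO(m\sqrt q)$.

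We claim that we have stopped once $q\ge h$, so that $q=O(n+h)$. If $D=0$ then $c(0)\le h$ and $R_q=0$. Otherwise let $R^*=\lceil3D/5\rceil-1$. An integer exceeds $R^*/9$ exactly when it is at least $D/15$, so $c(R^*)=h$. Hence $R_q\le R^*<3D/5$. The statement $D\le5R_q/3$ is then false, and whp the test reports $D>R_q$.
\end{proof}

\section{Algorithms for $ST$-Diameter}\label{sec:st}
Here $S$ and $T$ are arbitrary. We again replace vertices of $S$ by nearby sampled vertices, and now we also replace $T$ by a net. The slack is divided between the two sides in $k$ different ways, one for each sampling rate.

\begin{proof}[Proof of Theorem~\ref{thm:st}]
By Lemma~\ref{lem:search} it suffices to give a $(3-2/k)$-test that runs in $\tO(mn^{1/k})$ time. Given $R$, let $r=R/k$ and $U=S$. For $i=k-1,k-2,\dots,0$, set $j=k-1-i$ and run Steps 1--4. At the start of iteration $i$ we will have
\begin{equation}\label{eq:stinv}
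|B(v,(i+1)r)\cap U|\le n^{(i+1)/k}\qquad\text{for all }v\in V.
\end{equation}
For $i=k-1$ this holds because $|U|\le n$.

{\bf (Algorithm Step 1):} Draw an $n^{i/k}$-sample $X$ of $U$. Compute $B(x,(i+1)r)$, with distances, for every $x\in X$.

{\bf (Analysis Step 1):} By \eqref{eq:stinv} and Lemma~\ref{lem:sample}, whp each vertex lies in $\tO(n^{1/k})$ of these balls. By Lemma~\ref{lem:trunc} the step takes $\tO(mn^{1/k})$ time.

{\bf (Algorithm Step 2):} Compute a $2jr$-net $Y$ of $T$, and run Dijkstra's algorithm from the set $Y$. For each vertex $b$ with $d(b,Y)\le jr$, record its nearest net vertex $y(b)$.

{\bf (Analysis Step 2):} This takes $\tO(m)$ time by Lemma~\ref{lem:net}. Distinct net vertices are more than $2jr$ apart, so $y(b)$ is the \emph{only} net vertex within $jr$ of $b$.

{\bf (Algorithm Step 3):} Go over all $x\in X$, all $a\in B(x,(i+1)r)$, and all $b$ equal or adjacent to $a$ for which $y(b)$ is defined. Mark the pair $(x,y(b))$ if $d(x,a)+w(a,b)+d(b,y(b))\le R$. If fewer than $|X||Y|$ distinct pairs are marked, report $D>R$ and stop.

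{\bf (Analysis Step 3):} The edges of each vertex $a$ are scanned $\tO(n^{1/k})$ times, so the step takes $\tO(mn^{1/k})$ time. Every marked pair is at distance at most $R$.

Conversely, let $x\in X$ and $y\in Y$ satisfy $d(x,y)\le R$. On a shortest path from $x$ to $y$, let $a$ be the last vertex within $(i+1)r$ of $x$. If $a=y$, let $b=y$. Otherwise let $b$ be the next vertex, so that $d(b,y)<R-(i+1)r=jr$. In both cases $y(b)=y$, and $(x,y)$ is marked. So a report is correct, and if there is no report then all pairs in $X\times Y$ are at distance at most $R$.

{\bf (Algorithm Step 4):} Run Dijkstra's algorithm from the set $X$, and delete from $U$ every vertex within $2ir$ of $X$.

{\bf (Analysis Step 4):} Let $s$ be deleted and let $t\in T$. There are $x\in X$ within $2ir$ of $s$ and $y\in Y$ within $2jr$ of $t$. Therefore
\[d(s,t)\le2ir+R+2jr=R+2(k-1)r=(3-2/k)R.\]
Whp $X$ meets every set $B(v,ir)\cap U$ of size at least $n^{i/k}$, and such a set is then deleted entirely. This gives \eqref{eq:stinv} for $i-1$.

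In iteration $0$ we have $X=U$, so all remaining vertices are deleted. If no iteration reports $D>R$, we may therefore report $D\le(3-2/k)R$.
\end{proof}

For tightness, apply Theorem~\ref{thm:old} with $k+1$ in place of $k$. It shows that a factor below $3-2/(k+1)$ in $O(m^{1+1/k-\eps})$ time would refute the $(k+1)$-OV Hypothesis.

\section{Conditional Lower Bounds}\label{sec:lb}
We prove Theorem~\ref{thm:introlb} in the following form.

\begin{theorem}\label{thm:lb}
Fix $k\ge2$ and an odd integer $\lambda\ge1$. Under the $k$-OV Hypothesis, it takes $m^{k/(k-1)-o(1)}$ time to decide whether an undirected unweighted graph has Bichromatic Diameter at most $\lambda(2^k-1)$ or at least $\lambda(2^{k+1}-3)$.
\end{theorem}

The ratio of the two values is $2-1/(2^k-1)$, and a large $\lambda$ absorbs any constant additive error. With $\lambda=1$, the case $k=2$ is the gap $3$ versus $5$ of \cite{DVVW19}. The case $k=3$ is the gap $7$ versus $13$ needed for Theorem~\ref{thm:main}.

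It suffices to prove the next lemma. Given the lemma, an $O(m^{k/(k-1)-\eps})$ time algorithm, for small $\eps>0$, would solve $k$-OV in $N^{k-\eps(k-1)}\poly(\ell)$ time.

\begin{lemma}\label{lem:lb}
Fix $k\ge2$ and an odd $\lambda\ge1$, and let $R=\lambda(2^k-1)$. From a $k$-OV instance one can build, in $N^{k-1}\poly(\ell)$ time, an undirected unweighted graph with $O(N^{k-1}\ell^{k-1})$ vertices and edges, and a partition $(S,T)$ of its vertices, such that
\begin{enumerate}
\item $D_{ST}\le R$ if the instance has no solution, and
\item $D_{ST}\ge2R-\lambda$ if it has one.
\end{enumerate}
\end{lemma}

(The graph can be disconnected only in the second case, and this can be checked in linear time.)

\begin{proof}
For $0\le j\le k$ let $y_j=\lambda(2^j-1)$. Then $y_0=0$ and $y_k=R$. For $j\ge1$ the number $y_j$ is odd, and
\begin{equation}\label{eq:double}
2y_{j-1}=y_j-\lambda.
\end{equation}
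A \emph{tuple} on $I\subseteq[k]$ is a choice $\tau=(\tau_i)_{i\in I}$ of vectors $\tau_i\in W_i$. An \emph{array} is a sequence of coordinates $x=(x_1,\dots,x_{k-1})\in[\ell]^{k-1}$.

\medskip\noindent{\bf Construction of the graph.}
We first build a weighted graph $H$ in which every vertex has a \emph{height} between $0$ and $R$. The way tuples and arrays label the layers comes from \cite{BRSVW18}.

\emph{Layers.} The layer $L_0$ consists of the tuples on $\{2,\dots,k\}$, and $L_k$ consists of the tuples on $\{1,\dots,k-1\}$. For $1\le j\le k-1$, the layer $L_j$ consists of all pairs $(\tau,x)$, where $\tau$ is a tuple on $[k]\setminus\{j,j+1\}$ and $x$ is an array. The vertices of $L_j$ have height $y_j$.

\emph{Tracks.} Consider any $j\in[k]$, tuple $\sigma$ on $[k]\setminus\{j\}$ and array $x$ such that
\begin{equation}\label{eq:track}
\sigma_i[x_{j-1}]=1\ \text{ for all }i<j,\qquad\sigma_i[x_j]=1\ \text{ for all }i>j.
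\end{equation}
(The first condition is empty for $j=1$, and the second for $j=k$.) Each of $L_{j-1}$ and $L_j$ has exactly one vertex whose tuple is a restriction of $\sigma$ and whose array, if it has one, is $x$. Join these two vertices by a new path of $y_j-y_{j-1}$ edges of weight $1$. We call this path the \emph{$j$-track} $(\sigma,x)$. Its inner vertices receive the tuple $\sigma$, the array $x$, and the heights $y_{j-1}+1,\dots,y_j-1$ in order.

\emph{Hubs.} If a vertex has height in $(y_{j-1},y_j]$, its \emph{key} is the sequence of entries $1,\dots,j-1$ of its tuple. For each height $y\ge1$ and each key occurring at that height, add a \emph{hub} with this height and key. Join it to every non-hub vertex of the same height and key by an edge of weight $\lfloor(R-y)/2\rfloor$.

The unweighted graph $G$ is obtained from $H$ by contracting the hub edges of weight $0$ and subdividing the other hub edges into unit edges. This preserves the distances of $H$ and does not affect $L_0$. Let $S=L_0$, and let $T$ consist of all other vertices of $G$.

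There are at most $kN^{k-1}\ell^{k-1}$ tracks, each of constant length. Each non-hub vertex has at most one hub edge, of constant weight. The bounds on size and time follow.

\medskip\noindent{\bf Correctness of the construction.}

\emph{Case 1: there is no solution.} Fix $u=(u_2,\dots,u_k)\in L_0$ and a hub of height $y$. Extend the key of the hub arbitrarily to a tuple $(b_1,\dots,b_{k-1})$. For each $p\in[k-1]$, choose a coordinate $x_p$ at which the $k$ vectors $b_1,\dots,b_p,u_{p+1},\dots,u_k$ are all $1$.

For every $j\in[k]$, the tuple $(b_1,\dots,b_{j-1},u_{j+1},\dots,u_k)$ and the array $x$ satisfy \eqref{eq:track}. The resulting $k$ tracks form a path from $u$ to $L_k$. After $y$ steps this path reaches a vertex with the height and key of the hub. So the hub is within $y+\lfloor(R-y)/2\rfloor$ of $u$.

Every vertex of $T$ is, for some $y$, within $\lfloor(R-y)/2\rfloor$ of a hub of height $y$. Its distance from $u$ is therefore at most $y+2\lfloor(R-y)/2\rfloor\le R$.

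\emph{Case 2: $(v_1,\dots,v_k)$ is a solution.} Let $s=(v_2,\dots,v_k)\in L_0$ and $t=(v_1,\dots,v_{k-1})\in L_k$. Let $P$ be any path from $s$ to $t$ in $H$. We show that its length $|P|$ is at least $2R-\lambda$.

Let $z$ be the first vertex of $P$ that has height $R$ or is followed by a hub, and let $y\ge1$ be its height. Split $P$ at $z$ into a prefix $P_1$ and a suffix $P_2$. Then $P_1$ contains no hub, and it can meet $L_k$ only at $z$. Let $y^*\le y$ be the least height on $P_2$. Let $e=1$ if $y$ is even and $e=0$ otherwise. Since $R$ is odd, $2\lfloor(R-y)/2\rfloor=R-y-e$.

If $y<R$, then $P_2$ begins with two hub edges of total weight $R-y-e$. If $y=R$, this quantity is $0$. Hub edges preserve height and track edges change it by one, while $P_2$ descends from $y$ to $y^*$ and then climbs to $R$. Hence
\begin{equation}\label{eq:suffix}
|P_2|\ge(R-y-e)+(y-y^*)+(R-y^*)=2R-2y^*-e.
\end{equation}
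If $y^*=0$ this already proves the bound. Otherwise let $j$ satisfy $y_{j-1}<y^*\le y_j$. We claim that
\begin{equation}\label{eq:prefix}
|P_1|\ge2y_{j-1}+y.
\end{equation}
This is clear for $j=1$, so let $j\ge2$. Let $a$ and $b$ be the first and last vertices of $P_1$ of height $y_{j-1}$. They lie in $L_{j-1}$. Let $x'$ be the array of $a$, and $x$ the array of $b$.

The path arrives at $a$ along a $(j-1)$-track $(\sigma',x')$. Before $a$ it uses only the layers $L_0,\dots,L_{j-2}$ and $p$-tracks with $p\le j-1$. All their tuples have entries $j,\dots,k$, and moving along tracks among them does not change these entries. So $\sigma'_i=v_i$ for all $i\ge j$, and \eqref{eq:track} gives
\[v_i[x'_{j-1}]=1\qquad\text{for all }i\ge j.\]

The path leaves $b$ along a $j$-track $(\sigma,x)$. All later vertices of $P$ have height greater than $y_{j-1}$, by the choice of $b$ and of $j$. The keys of two adjacent vertices at such heights agree in entries $1,\dots,j-1$, whether the edge is a track edge or a hub edge. As $P$ ends at $t$, we get $\sigma_i=v_i$ for all $i<j$, and \eqref{eq:track} gives
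\[v_i[x_{j-1}]=1\qquad\text{for all }i<j.\]

Since $(v_1,\dots,v_k)$ is a solution, it follows that $x\ne x'$. The array is constant along any path that avoids $L_0$, $L_k$ and the hubs. So $P_1$ visits $L_0$ between $a$ and $b$. Its height thus goes from $0$ to $y_{j-1}$, back to $0$, and then to $y$. This proves \eqref{eq:prefix}.

Adding \eqref{eq:suffix} and \eqref{eq:prefix} and using \eqref{eq:double}, we obtain
\[|P|\ge2R-\lambda+(y_j-y^*)+(y-y^*)-e.\]
Both terms in parentheses are nonnegative integers. If $e=1$, then $y\ne y_j$ because $y_j$ is odd, so at least one of them is positive. Hence $|P|\ge2R-\lambda$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACIM99} D.~Aingworth, C.~Chekuri, P.~Indyk and R.~Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \emph{SIAM J. Comput.}, 28(4):1167--1181, 1999.

\bibitem{BRSVW18} A.~Backurs, L.~Roditty, G.~Segal, V.~Vassilevska Williams and N.~Wein. Towards tight approximation bounds for graph diameter and eccentricities. In \emph{STOC}, 2018. arXiv:1808.08494.

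\bibitem{CGR16} M.~Cairo, R.~Grossi and R.~Rizzi. New bounds for approximating extremal distances in undirected graphs. In \emph{SODA}, 2016.

\bibitem{CLRSTV14} S.~Chechik, D.~Larkin, L.~Roditty, G.~Schoenebeck, R.~Tarjan and V.~Vassilevska Williams. Better approximation algorithms for the graph diameter. In \emph{SODA}, 2014.

\bibitem{Chu26} N.~Chukhin. Exhaustive search is hard to beat in constant depth for Hyperclique and Orthogonal Vectors. arXiv:2611.06231, 2026.

\bibitem{Coh97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 55(3):441--453, 1997.

\bibitem{DLV21} M.~Dalirrooyfard, R.~Li and V.~Vassilevska Williams. Hardness of approximate diameter: now for undirected graphs. In \emph{FOCS}, 2021.

\bibitem{DVVW19} M.~Dalirrooyfard, V.~Vassilevska Williams, N.~Vyas and N.~Wein. Tight approximation algorithms for bichromatic graph diameter and related problems. In \emph{ICALP}, 2019. arXiv:1904.11601.

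\bibitem{EHS20} D.~Eppstein, S.~Har-Peled and A.~Sidiropoulos. Approximate greedy clustering and distance selection for graph metrics. \emph{J. Comput. Geom.}, 11(1), 2020.

\bibitem{KRQV26} Y.~Kirkpatrick, L.~Roditty, R.~Qi and V.~Vassilevska Williams. New diameter approximations via distance oracle techniques. arXiv:2604.27142, 2026.

\bibitem{OpenAI26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 25, 2026.

\bibitem{RV13} L.~Roditty and V.~Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. In \emph{STOC}, 2013.

\bibitem{TZ01} M.~Thorup and U.~Zwick. Compact routing schemes. In \emph{SPAA}, 2001.

\bibitem{TZ05} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 52(1):1--24, 2005.
\end{thebibliography}
\end{document}
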